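# Prescribing the p-ranks of Ext(G, ℤ) by reduced products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Mekler, Rosłanowski and Shelah that, in $L$, the $p$-ranks of $\operatorname{Ext}(G,\mathbb Z)$ can be prescribed for strongly $\lambda$-free groups $G$ of any uncountable regular cardinality $\lambda$ below the first weakly compact cardinal. A single construction realizes a reduced product of Ext groups as an Ext group. The rest is linear algebra and one application of condensation.

## 1. Introduction

All groups are abelian. Write $G^*=\operatorname{Hom}(G,\mathbb Z)$ and $E(G)=\operatorname{Ext}(G,\mathbb Z)$. For torsion-free $G$, the group $E(G)$ is divisible, so it is determined by
$$\nu_0(G)=\dim_{\mathbb Q}(\mathbb Q\otimes E(G)),\qquad \nu_p(G)=\dim_{\mathbb F_p}E(G)[p]\quad(p\text{ prime}).$$
A group is *$\lambda$-free* if its subgroups of cardinality $<\lambda$ are free. A group $G$ is *strongly $\lambda$-free* if every subset of cardinality $<\lambda$ lies in a free subgroup $U$ such that $|U|<\lambda$ and $G/U$ is $\lambda$-free.

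**Theorem** (Mekler–Rosłanowski–Shelah [8, Main Theorem 3.9]). *Assume $V=L$. Let $\lambda$ be an uncountable regular cardinal below the first weakly compact cardinal, and let $\lambda_p\le\lambda^+$ be a cardinal for each prime $p$. There is a strongly $\lambda$-free group $G$ of cardinality $\lambda$ with $\nu_0(G)=\lambda^+$ and $\nu_p(G)=\lambda_p$ for all $p$.*

**Previous work.** Hiller, Huber and Shelah [5] determined $\nu_0$ in $L$. Sageev and Shelah [9] realized the ranks for $\lambda=\aleph_1$ under CH, and Eklof and Huber [2] gave another proof. Shelah and Strüngmann treated singular cardinals of uncountable cofinality by adapting the construction of [8], see [10]. In [11] they used ladder systems to obtain $p$-ranks $0$ and $\mu^+$ at certain successors $\mu^+$ of singular cardinals.

The only earlier proof of the full theorem that I know is the one in [8]. It derives a new twelve-clause prediction principle from the fine structure of $L$. It then runs two transfinite constructions, with twelve and fourteen inductive requirements, whose key steps split into five and eight cases. The difficulty there is to destroy some homomorphisms while preserving others.

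**What is new.** Our proof needs no new prediction principle and no diagonalization against homomorphisms. If $0\to F\to G\to A\to0$ is exact, $F$ is free and $E(A)$ is a $\mathbb Q$-vector space, then $\nu_p(G)=\dim M/pM$, where $M$ is the image of the connecting map $F^*\to E(A)$. We control $M$ by two results.

* Proposition 1 constructs an almost free group $A$ with $E(A)=\prod_\delta E(B_\delta)/\mathrm{NS}$, a product reduced modulo the nonstationary ideal.
* Proposition 2 deduces that every homomorphism from a small subgroup of $F^*$ to $\mathbb Q$ is realized by a connecting map.

The ranks are then computed directly, without using [5]. Successor and inaccessible cardinals are treated together.

Ladder system groups over non-reflecting stationary sets, and the disjoint tails argument, are standard; see [3]. I take three ideas from [8]: using $\diamondsuit^+$ to build homomorphisms along a club, choosing ladder elements in the common kernel of a few homomorphisms, and choosing a basis greedily in the order $<_L$. No result of [8] is used.

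## 2. Preliminaries

### Set theory

Assume $V=L$ and fix $\lambda$ as in the Theorem. We use GCH, Gödel's condensation lemma, and two classical theorems of Jensen ([6], [7]; see also [1]). Both apply to each uncountable regular $\kappa\le\lambda$, since such a $\kappa$ is not weakly compact and hence not ineffable.

**(NR)** There is a stationary $S\subseteq\kappa$, consisting of ordinals $>\omega$ of cofinality $\omega$, such that every limit ordinal $\beta<\kappa$ has a club disjoint from $S$.

**($\diamondsuit^+$)** There are families $\mathcal D_\delta\subseteq\mathcal P(\delta)$, for $\omega\le\delta<\kappa$, with $|\mathcal D_\delta|\le|\delta|$, such that for every $Y\subseteq\kappa$ there is a club $C$ with $Y\cap\delta,\ C\cap\delta\in\mathcal D_\delta$ for all $\delta\in C$.

We use $\diamondsuit^+$ in the following form.

**(D)** Let $|Z|\le\kappa$. There are sets $N_\delta$ with $|N_\delta|\le|\delta|$ such that, for every $f:\kappa\to Z$ and every club $C_0$, some club $C\subseteq C_0$ satisfies $(f|\delta,\,C\cap\delta)\in N_\delta$ for all $\delta\in C$.

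To derive (D), fix an injection $e:\kappa\times Z\times2\to\kappa$. Given $f$ and $C_0$, put $a(\alpha)=e(\alpha,f(\alpha),1_{C_0}(\alpha))$. Let $C_1$ be the club that $\diamondsuit^+$ gives for $Y=\operatorname{ran}a$, and let $C=\{\delta\in C_0\cap C_1:a[\delta]\subseteq\delta\}$. For $\delta\in C$, the pair $(f|\delta,C\cap\delta)$ can be decoded from $(Y\cap\delta,C_1\cap\delta)$. So let $N_\delta$ consist of the pairs decoded from $\mathcal D_\delta\times\mathcal D_\delta$.

"Almost all" means all outside a nonstationary set.

### Presentations

Our groups come with presentations $A=P/K$, where $P$ is free and $K$ has a specified basis $X$. The *size* of the presentation is $|P|$. Identifying $K^*$ with $\mathbb Z^X$, we have
$$E(A)=\mathbb Z^X/\{g|X:g\in P^*\}.$$
Write $[c]$ for the class of $c\in\mathbb Z^X$. Direct sums have the obvious presentations, and $E(\bigoplus A_i)=\prod E(A_i)$.

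A homomorphism $\varphi:K\to F$ into a free group induces the *connecting map*
$$\partial_\varphi:F^*\to E(A),\qquad h\mapsto[h\varphi].$$
A map $F^*\to\prod E(A_i)$ is a connecting map if each of its coordinates is. If $F_0\le F$, then restriction $F^*\to F_0^*$ followed by a connecting map is a connecting map.

The *twist* $A^\varphi$ is the quotient of $F\oplus P$ by the relations $x-\varphi(x)$, for $x\in X$. We identify this set of relations with $X$. Directly from the definitions,
$$0\to F\to A^\varphi\to A\to0\ \text{ is exact},\qquad E(A^\varphi)=E(A)/\partial_\varphi(F^*).\tag{1}$$
A connecting map into $E(A)$ induces one into this quotient.

A set $Y\subseteq X$ *splits off* if $P=\langle Y\rangle\oplus P'$ for some $P'\supseteq X\setminus Y$. In that case every subset of $Y$ splits off, and $[c]=0$ for every $c$ supported on $Y$.

**Definition.** A presented group $A$ is *admissible* if $E(A)$ is a $\mathbb Q$-vector space and $X$ is the union of a chain $Y_0\subseteq Y_1\subseteq\cdots$ of sets that split off.

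For an infinite cardinal $\sigma$, the group $A$ is *$\sigma$-thin* if there are sets $s_x\subseteq\sigma$, for $x\in X$, such that $2^{|s_x|}<\sigma$ and, for every $\alpha<\sigma$,
$$c\in\mathbb Z^X\text{ vanishes on }\{x:\alpha\in s_x\}\quad\Longrightarrow\quad[c]=0.$$

Direct sums and twists preserve $\sigma$-thinness, with the same sets $s_x$. They also preserve the existence of the chain $(Y_n)$; for a twist, replace $P'$ by $F\oplus P'$. Hence direct sums preserve admissibility, and so does any twist for which $\partial_\varphi(F^*)$ is a $\mathbb Q$-subspace.

## 3. Reduced products

**Proposition 1.** *Let $\kappa\le\lambda$ be uncountable and regular, and let $S\subseteq\kappa$ be as in (NR). For $\delta\in S$, let $B_\delta=P_\delta/K_\delta$ be admissible, $|\delta|$-thin and of size $\le|\delta|$. There are free groups $H_\gamma$ $(\gamma<\kappa)$ of cardinality $<\kappa$ and homomorphisms*
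$$\psi_\delta:K_\delta\to H_{<\delta}:=\bigoplus_{\gamma<\delta}H_\gamma$$
*with the following properties. Let $\psi:\bigoplus K_\delta\to H:=H_{<\kappa}$ be their sum, and put $A=(\bigoplus B_\delta)^\psi$.*

*(a) The image of $\partial_\psi$ is the space $\mathrm{NS}$ of sequences that vanish at almost all $\delta\in S$. Thus $A$ is admissible and*
$$E(A)=\prod_{\delta\in S}E(B_\delta)\Big/\mathrm{NS}.$$

*(b) Let $A_{<\alpha}$ be the image in $A$ of $H_{<\alpha}\oplus\bigoplus_{\delta\in S\cap\alpha}P_\delta$. Then $A_{<\beta}/A_{<\alpha}$ is free whenever $\alpha<\beta<\kappa$ and $\alpha\notin S$.*

**Proof.** Let $H_\gamma=\bigoplus_{\beta<\gamma}H_{\gamma,\beta}$, where each $H_{\gamma,\beta}$ is free of rank $|\gamma|$. For $\delta\in S$ fix a *ladder* $\Lambda_\delta$: a set of infinite ordinals, of order type $\omega$ and cofinal in $\delta$. A *tail* is a nonempty final segment of a ladder.

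**Step 1: disjoint tails.** For each $\beta<\kappa$ we choose pairwise disjoint tails $T^\beta_\varepsilon\subseteq\Lambda_\varepsilon$, for $\varepsilon\in S\cap\beta$.

Such choices can be glued along closed sets. Let $\delta\le\kappa$, and let $C$ be closed in $\delta$, and unbounded if $\delta=\kappa$. For $\varepsilon\in(S\cap\delta)\setminus C$, let $\beta$ be the least element of $C\cup\{\delta\}$ above $\varepsilon$, and put
$$T_\varepsilon(\delta,C)=\{\gamma\in T^\beta_\varepsilon:\gamma>\sup(C\cap\varepsilon)\}.$$
These tails are pairwise disjoint, since two of them with different values of $\beta$ are separated by a point of $C$.

Now choose the $T^\beta_\varepsilon$ by recursion on $\beta$. At a limit $\beta$, glue along a club of $\beta$ disjoint from $S$. At a successor there is at most one new ladder. It meets each earlier ladder in a finite set, so we shorten the earlier tails to avoid it.

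**Step 2: levels.** Fix $\delta\in S$ and write $\Lambda_\delta=\{\gamma_0<\gamma_1<\cdots\}$. Index the basis $X_\delta$ of $K_\delta$ without repetitions as $x_\beta$, with indices $\beta<\delta$. Let $(Y_n)$ and $(s_x)$ witness that $B_\delta$ is admissible and $|\delta|$-thin. The *level* of $x=x_\beta$ is the least $\gamma_n$ such that
$$\beta<\gamma_n,\qquad x\in Y_n,\qquad 2^{|s_x|}<|\gamma_n|.$$
The last inequality holds for large $n$, because either $|\gamma_n|=|\delta|$ eventually or $\delta$ is a limit cardinal. For any tail $T$ of $\Lambda_\delta$, the elements of $X_\delta$ with level outside $T$ lie in a single $Y_n$, so they split off.

**Step 3: the maps $\psi_\delta$.** We define these by recursion. If $x_\beta\in X_\delta$ has level $\gamma$, then $\psi_\delta(x_\beta)$ will be a primitive element of $H_{\gamma,\beta}$, that is, a member of a basis. These elements lie in distinct summands, so $\psi_\delta$ will have a left inverse $r_\delta:H\to K_\delta$. We fix $r_\delta$ as soon as $\psi_\delta$ is defined.

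Suppose $\psi_\varepsilon$ is defined for $\varepsilon\in S\cap\delta$, where $\delta\le\kappa$. Given $C$ as in Step 1 and $c=(c_\varepsilon)\in\prod_{\varepsilon\in S\cap\delta}K_\varepsilon^*$, define $h(\delta,C,c)\in H_{<\delta}^*$ as follows. It equals $c_\varepsilon r_\varepsilon$ on $H_\gamma$ if $\gamma\in T_\varepsilon(\delta,C)$, and it is zero on $H_\gamma$ if $\gamma$ lies in none of these tails. Then $h(\delta,C,c)\psi_\varepsilon$ agrees with $c_\varepsilon$ at every $x\in X_\varepsilon$ with level in $T_\varepsilon(\delta,C)$. By Step 2,
$$[h(\delta,C,c)\psi_\varepsilon]=[c_\varepsilon]\qquad\text{for }\varepsilon\in(S\cap\delta)\setminus C.\tag{2}$$

Take the sets $N_\delta$ from (D) for $Z=\{0\}\cup\bigcup H_\gamma^*\cup\bigcup K_\varepsilon^*$; here $|Z|\le\kappa$ by GCH. For $\delta\in S$, let $V_\delta\subseteq H_{<\delta}^*$ consist of $0$ and, for each $(f,C)\in N_\delta$, whichever of the following are defined:

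* the homomorphism whose restriction to $H_\gamma$ is $f(\gamma)$ for each $\gamma<\delta$;
* the homomorphism $h(\delta,C,f|(S\cap\delta))$.

List $V_\delta$ as $\{v_\alpha:\alpha<|\delta|\}$. If $x=x_\beta\in X_\delta$ has level $\gamma$, the map
$$(v_\alpha)_{\alpha\in s_x}:H_{\gamma,\beta}\to\mathbb Z^{s_x}$$
has nonzero kernel, since its target has rank at most $2^{|s_x|}<|\gamma|$. The kernel is pure, so it contains a primitive element of $H_{\gamma,\beta}$. Let $\psi_\delta(x)$ be one. Then $v_\alpha\psi_\delta$ vanishes on $\{x:\alpha\in s_x\}$, so thinness gives
$$[v\psi_\delta]=0\qquad\text{for all }v\in V_\delta.\tag{3}$$

**Step 4: proof of (a).** If $h\in H^*$, then $h|H_{<\delta}\in V_\delta$ for almost all $\delta\in S$, by (D). So $\partial_\psi h\in\mathrm{NS}$ by (3).

Conversely, let $c\in\prod_{\delta\in S}K_\delta^*$ satisfy $[c_\delta]=0$ for $\delta\in S\cap C_0$, where $C_0$ is a club. Apply (D) to $c$, extended by zero outside $S$, to get $C\subseteq C_0$. Put $h=h(\kappa,C,c)$. By (2), $[h\psi_\delta]=[c_\delta]$ for $\delta\in S\setminus C$.

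Now let $\delta\in S\cap C$. For $\varepsilon\in S\setminus C$, the tail $T_\varepsilon(\kappa,C)$ equals $T_\varepsilon(\delta,C\cap\delta)$ if $\varepsilon<\delta$, and lies above $\delta$ if $\varepsilon>\delta$. Hence
$$h|H_{<\delta}=h(\delta,\,C\cap\delta,\,c|(S\cap\delta))\in V_\delta.$$
By (3), $[h\psi_\delta]=0=[c_\delta]$. Thus $\partial_\psi h=([c_\delta])_{\delta\in S}$.

**Step 5: proof of (b).** A relation $k-\psi(k)$ lies in $H\oplus\bigoplus_{\delta<\beta}P_\delta$ only if $k\in\bigoplus_{\delta<\beta}K_\delta$. So $A_{<\beta}/A_{<\alpha}$ is the quotient of
$$(H_{<\beta}/H_{<\alpha})\oplus\bigoplus_{\delta\in S\cap(\alpha,\beta)}P_\delta$$
by the relations $x=\psi(x)$, for $x\in X_\delta$ and $\delta\in S\cap(\alpha,\beta)$.

For these $\delta$, choose pairwise disjoint tails lying above $\alpha$. Call $x\in X_\delta$ *late* if its level is in the tail chosen for $\delta$, and *early* otherwise. By Step 2, $P_\delta=\langle\text{early elements}\rangle\oplus P'_\delta$, with the late elements in $P'_\delta$.

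The early relations eliminate the early generators, leaving $(H_{<\beta}/H_{<\alpha})\oplus\bigoplus P'_\delta$. Since the tails are disjoint, the $\psi(x)$ with $x$ late are distinct members of a basis of $H_{<\beta}/H_{<\alpha}$. The late relations equate them with elements of $\bigoplus P'_\delta$, and so eliminate them. No relations remain, and the quotient is free. ∎

## 4. Realizing homomorphisms by connecting maps

Call an admissible group $A$ *$\kappa$-flexible* if there is a nonzero $\xi\in E(A)$ with the following property. Whenever $F$ is free, $V\le F^*$, $|V|\le\kappa$ and $\Phi:V\to\mathbb Q$ is a homomorphism, some connecting map $\partial:F^*\to E(A)$ satisfies
$$\partial h=\Phi(h)\xi\qquad\text{for all }h\in V.$$

**Proposition 2.** *Let $\kappa\le\lambda$ be an infinite cardinal, and let $\Sigma$ be a finite set of infinite cardinals $\le\kappa$. There is an admissible $\kappa$-flexible group of size $\le\kappa$ that is $\sigma$-thin for all $\sigma\in\Sigma$.*

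**Proof.** We use induction on $\kappa$, for all $\Sigma$ at once. Recall that a homomorphism into $\mathbb Q$ extends from a subgroup to the whole group.

**The case $\kappa=\omega$.** Present $\mathbb Q$ by generators $y_n$ and relations $x_n=y_n-(n+1)y_{n+1}$, for $n<\omega$. The set $\{x_m:m<n\}$ splits off, with complement $\langle y_m:m\ge n\rangle$. Also $E(\mathbb Q)$ is a nonzero $\mathbb Q$-vector space. So $\mathbb Q$ is admissible, and it is $\omega$-thin with $s_{x_n}=\{0,\dots,n\}$. Fix any nonzero $\xi\in E(\mathbb Q)$.

Given $F,V,\Phi$, we may assume that $V$ is pure in $F^*$. Countable subgroups of a product of copies of $\mathbb Z$ are free (Baer–Specker, [4, §19]). So $V$ has a finite or infinite basis $h_0,h_1,\dots$.

Each map $(h_0,\dots,h_n):F\to\mathbb Z^{n+1}$ is onto. Otherwise, for some prime $p$, a combination $\sum a_mh_m$ with coefficients not all divisible by $p$ would lie in $pF^*$, contradicting purity.

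Choose $c_m$ with $[c_m]=\Phi(h_m)\xi$. Then choose $\varphi(x_n)\in F$ with $h_m(\varphi(x_n))=c_m(x_n)$ for all basis indices $m\le n$. Each $h_m\varphi-c_m$ has finite support, so $\partial_\varphi h_m=\Phi(h_m)\xi$.

**The case of uncountable regular $\kappa$.** Take $S$ as in (NR), and remove an initial segment so that $S$ lies above every member of $\Sigma\setminus\{\kappa\}$. For $\delta\in S$, apply the induction hypothesis to $|\delta|$ and $(\Sigma\setminus\{\kappa\})\cup\{|\delta|\}$, obtaining $B_\delta$ and $\xi_\delta$. Let $A$ be given by Proposition 1. It is admissible, has size $\le\kappa$, and is $\sigma$-thin for $\sigma\in\Sigma\setminus\{\kappa\}$.

It is also $\kappa$-thin. Using a bijection of $|\delta|$ with $\delta$, regard the sets $s_x$ witnessing the $|\delta|$-thinness of $B_\delta$ as subsets of $\delta$. If $c$ vanishes on $\{x:\alpha\in s_x\}$, then $[c|X_\delta]=0$ for all $\delta>\alpha$ in $S$. So $[c]=0$ in $E(A)$.

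Let $\xi$ be the class of $(\xi_\delta)$. It is nonzero because $S$ is stationary. Given $F,V,\Phi$, list $V$ as $\{h_\alpha:\alpha<\kappa\}$. Choose connecting maps $\partial_\delta:F^*\to E(B_\delta)$ that agree with $\Phi(\cdot)\xi_\delta$ on $\langle h_\alpha:\alpha<\delta\rangle$. Together they induce a connecting map into $E(A)$ that agrees with $\Phi(\cdot)\xi$ on $V$.

**The case of singular $\kappa$.** Put $\theta=\operatorname{cf}\kappa$ and $\Sigma'=(\Sigma\setminus\{\kappa\})\cup\{\theta\}$. Choose increasing cardinals $\kappa_i$, for $i<\theta$, cofinal in $\kappa$ and with $\kappa_0\ge\max\Sigma'$. Apply the induction hypothesis to $2^{\kappa_i}<\kappa$ and $\Sigma'$, obtaining $B_i$ and $\xi_i$. Let $(B_\theta,\xi_\theta)$ be another copy of $(B_0,\xi_0)$.

Fix a linear map $\ell:\mathbb Q^\theta\to\mathbb Q$ that sends each eventually constant sequence to its eventual value. Consider the subspace
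$$R=\big\{\big((q_i\xi_i)_{i<\theta},\,-\ell(q)\xi_\theta\big):q\in\mathbb Q^\theta\big\}\ \subseteq\ \prod_{i\le\theta}E(B_i).$$

This subspace is the image of a connecting map. To see this, let $U=\bigoplus_{i<\theta}U_i$ with each $U_i$ free of rank $\aleph_0$. Choose surjective homomorphisms $t_i:U_i^*\to\mathbb Q$, and let $t:U^*\to\mathbb Q^\theta$ be their product. We have $|U_i^*|\le2^{\kappa_i}$ and $|U^*|=2^\theta\le2^{\kappa_0}$. So, by flexibility, the maps $u\mapsto t_i(u|U_i)\xi_i$ and $u\mapsto-\ell(t(u))\xi_\theta$ are connecting maps on $U^*$. The map with these coordinates has image $R$.

By (1), $\bigoplus_{i\le\theta}B_i$ therefore has a twist $A$ with
$$E(A)=\prod_{i\le\theta}E(B_i)\Big/R.$$
It is admissible, has size $\le\kappa$, and is $\sigma$-thin for $\sigma\in\Sigma'$. If the sets $s_x$ witness $\theta$-thinness, then the sets $\bigcup_{i\in s_x}\kappa_i$ witness $\kappa$-thinness, since each $s_x$ is bounded in $\theta$ and $\kappa$ is a strong limit.

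Let $\xi$ be the class of $(0,\xi_\theta)$. By the definition of $R$, we have $\xi\ne0$, and the class of $((q_i\xi_i)_{i<\theta},0)$ is $\ell(q)\xi$.

Given $F,V,\Phi$, write $V$ as an increasing union of subgroups $V_i$, for $i<\theta$, with $|V_i|\le\kappa_i$. Choose $F_i\le F$ with $|F_i|\le\kappa_i$ such that restriction $V_i\to F_i^*$ is injective. There is then a homomorphism $\Phi_i:F_i^*\to\mathbb Q$ with $\Phi_i(h|F_i)=\Phi(h)$ for $h\in V_i$. Since $|F_i^*|\le2^{\kappa_i}$, the map $h\mapsto\Phi_i(h|F_i)\xi_i$ is a connecting map on all of $F^*$.

These maps, with $0$ in coordinate $\theta$, induce the connecting map
$$F^*\to E(A),\qquad h\mapsto\ell\big((\Phi_i(h|F_i))_{i<\theta}\big)\,\xi.$$
For $h\in V$ the sequence is eventually equal to $\Phi(h)$, so the value is $\Phi(h)\xi$. ∎

## 5. Proof of the Theorem

Fix $S\subseteq\lambda$ as in (NR). Write $J_p$ for the ring of $p$-adic integers.

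**Coherent complements.** For each prime $p$ and each $\delta\le\lambda$, define a subspace $W_{p,\delta}$ of the full product $\mathbb F_p^\delta$. If $\lambda_p\le\lambda$, it is the span of the unit vectors $e_\alpha$ with $\alpha<\min(\delta,\lambda_p)$. If $\lambda_p=\lambda^+$, it is all of $\mathbb F_p^\delta$. In both cases $\dim W_{p,\lambda}=\lambda_p$, and restriction maps $W_{p,\lambda}$ into $W_{p,\delta}$.

Let $I_{p,\delta}$ be the set of $b\in\mathbb F_p^\delta$ such that
$$b\notin W_{p,\delta}+\operatorname{span}\{b'\in\mathbb F_p^\delta:b'<_Lb\}.\tag{4}$$
This is a basis of a complement of $W_{p,\delta}$. We claim that
$$b\in I_{p,\lambda}\quad\Longrightarrow\quad b|\delta\in I_{p,\delta}\ \text{ for almost all }\delta<\lambda.\tag{5}$$

If $\lambda_p=\lambda^+$, this is vacuous. Otherwise, for almost all $\delta$ there is $N\prec L_{\lambda^+}$ with $b,\lambda,\lambda_p\in N$ and $N\cap\lambda=\delta$. By condensation, $N$ collapses to some $L_\eta$. The collapse sends $b,\lambda,\lambda_p$ to $b|\delta,\ \delta,\ \min(\delta,\lambda_p)$. So $L_\eta$ satisfies (4) for $b|\delta$. It computes $<_L$ and finite linear combinations correctly, and it contains every $<_L$-predecessor of $b|\delta$. Hence (4) really holds for $b|\delta$, proving (5).

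Lift each $b\in I_{p,\delta}$ to $\tilde b\in\{0,\dots,p-1\}^\delta$, and let $D_{p,\delta}$ be the $J_p$-submodule of $J_p^\delta$ generated by these lifts. Then $J_p^\delta/D_{p,\delta}$ is torsion-free. Indeed, only $p$-torsion is possible. If $pz=\sum a_k\tilde b_k$ with distinct $b_k\in I_{p,\delta}$, then independence modulo $p$ shows that $p$ divides every $a_k$, so $z\in D_{p,\delta}$.

Define the submodule
$$D_p=\{z\in J_p^\lambda: z|\delta\in D_{p,\delta}\text{ for almost all }\delta\in S\},$$
and let $\overline D_p$ be its image in $\mathbb F_p^\lambda$. By (5), $\overline D_p$ contains $I_{p,\lambda}$. If $w\in\overline D_p\cap W_{p,\lambda}$, then $w|\delta\in\operatorname{span}(I_{p,\delta})\cap W_{p,\delta}=0$ for unboundedly many $\delta$, so $w=0$. Thus $\overline D_p$ is a complement of $W_{p,\lambda}$.

Put $M=\prod_p(J_p^\lambda/D_p)$. The factors at primes other than $p$ are $p$-divisible, so
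$$M/pM\cong\mathbb F_p^\lambda/\overline D_p\quad\text{has dimension }\lambda_p.\tag{6}$$

**Realizing $M$.** For $\delta\le\lambda$ let $F_\delta$ be the free group on $\delta\times\omega$, and put $F=F_\lambda$. The homomorphism $\mathbb Z^\omega\to\prod_pJ_p$ given by $(a_n)\mapsto\sum n!\,a_n$ is onto. Applied in each coordinate, it gives surjections
$$\rho_\delta:F_\delta^*=(\mathbb Z^\omega)^\delta\to\prod_pJ_p^\delta$$
that commute with restriction. Let $\pi_\delta$ be $\rho_\delta$ followed by the quotient map onto the torsion-free group $\prod_p(J_p^\delta/D_{p,\delta})$.

By (D) with $Z=\mathbb Z^\omega$, there are subgroups $V_\delta\le F_\delta^*$, for $\delta\in S$, with $|V_\delta|\le|\delta|$, such that each $h\in F^*$ satisfies $h|F_\delta\in V_\delta$ for almost all $\delta\in S$.

Let $B_\delta=P_\delta/K_\delta$ be a direct sum of $|\delta|$ copies of the group from Proposition 2 for $\kappa=|\delta|$ and $\Sigma=\{|\delta|\}$. It is admissible, $|\delta|$-thin and of size $\le|\delta|$. The torsion-free group $\pi_\delta(V_\delta)$ embeds in $\mathbb Q^{|\delta|}$. Applying flexibility to each coordinate gives $\varphi_\delta:K_\delta\to F_\delta$ such that
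$$[v\varphi_\delta]=0\iff\pi_\delta(v)=0\qquad\text{for }v\in V_\delta.$$

Let $A$ be the group obtained from the $B_\delta$ by Proposition 1. Let $\varphi:\bigoplus K_\delta\to F$ be the sum of the $\varphi_\delta$, and consider $\partial_\varphi:F^*\to E(A)$. For $h\in F^*$, Proposition 1(a) gives
$$\partial_\varphi h=0\iff\pi_\delta(h|F_\delta)=0\text{ for almost all }\delta\in S\iff\rho_\lambda(h)\in\prod_pD_p.$$
The last equivalence holds because a countable intersection of clubs is a club. So the image of $\partial_\varphi$ is isomorphic to $M$, and we identify the two. Put
$$G'=A^\varphi,\qquad G=G'\oplus A.$$
Clearly $|G|=\lambda$.

**The ranks.** By (1), $E(G')=E(A)/M$. Since $E(A)$ is a $\mathbb Q$-vector space,
$$E(G)[p]\cong E(G')[p]=p^{-1}M/M\cong M/pM.$$
By (6), $\nu_p(G)=\lambda_p$.

By Solovay's theorem, $S$ is a disjoint union of $\lambda$ stationary sets. Every $E(B_\delta)$ is nonzero, and sequences whose supports are different unions of these sets are distinct modulo $\mathrm{NS}$. Hence
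$$2^\lambda\le|E(A)|\le|E(G)|\le2^\lambda.$$
As $E(A)$ is a $\mathbb Q$-vector space and a summand of $E(G)$, we get $\nu_0(G)=2^\lambda=\lambda^+$.

**Strong $\lambda$-freeness.** Let $G'_{<\alpha}$ be the image in $G'$ of $F_\alpha\oplus H_{<\alpha}\oplus\bigoplus_{\delta\in S\cap\alpha}P_\delta$. Since $\varphi_\delta(K_\delta)\subseteq F_\delta$, we have $G'_{<\alpha}\cap F=F_\alpha$. So for $\alpha<\beta<\lambda$ there is an exact sequence
$$0\to F_\beta/F_\alpha\to G'_{<\beta}/G'_{<\alpha}\to A_{<\beta}/A_{<\alpha}\to0.$$
By Proposition 1(b), the middle term is free if $\alpha\notin S$.

Thus $G$ is the union of the chain of groups $G_\alpha=G'_{<\alpha}\oplus A_{<\alpha}$. They have cardinality $<\lambda$, we have $G_0=0$, and $G_\beta/G_\alpha$ is free whenever $\alpha<\beta<\lambda$ and $\alpha\notin S$. Hence every $G_\alpha$ is free, and by regularity $G/G_\alpha$ is $\lambda$-free for every successor $\alpha$. Every subset of $G$ of cardinality $<\lambda$ lies in such a $G_\alpha$. So $G$ is strongly $\lambda$-free, and in particular torsion-free. ∎

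The group also has the property stated in the abstract of [8]: $G/U$ is not free for any subgroup $U$ with $|U|<\lambda$. Otherwise $E(G)\cong E(U)$ would have cardinality at most $\lambda$.
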